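# Anchor points are dots: a short proof of the integrality theorem for anchored foams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhmechet and Khovanov build equivariant annular $SL(3)$ link homology on the theorem that the evaluation of an anchored foam, a sum of rational functions, is a polynomial. We prove this in two elementary steps. First, each anchor point can be replaced by an explicit polynomial in dots. Second, the remaining sum is Lagrange's interpolation formula. The proof uses no Kempe moves and gives a formula without denominators. The first step also leads quickly to the other theorems of their paper.

## 1. The theorem

We recall the definitions of [AK, §4]. Result numbers refer to the arXiv version of May 2021. Put
$$R=\mathbb Z[x_1,x_2,x_3],\qquad \varphi(y)=(y-x_1)(y-x_2)(y-x_3),\qquad \Delta=\prod_{i<j}(x_i-x_j).$$

A closed oriented $SL(3)$ *foam* $F\subset\mathbb R^3$ is made from finitely many compact connected oriented surfaces, its *facets*, by gluing their boundary circles in triples. Along each resulting *singular circle* the three boundary orientations agree, and the three sheets are cyclically ordered. A facet $f$ has genus $g_f$ and may carry dots. By linearity we let it carry any polynomial $q_f\in R[y]$, with $y^d$ standing for $d$ dots.

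Let $L$ be the $z$-axis. The foam is *anchored* if it meets $L$ transversally, away from the singular circles, and each *anchor* $p\in F\cap L$ has a label $\ell(p)\in\{1,2,3\}$. Let $a_i$ be the number of anchors labelled $i$.

A *colouring* is any map $c$ from the facets to $\{1,2,3\}$. An anchor $p$ takes the colour $c(p)$ of its facet. The colouring is *proper* if the three sheets at each singular circle have different colours. It is *admissible* if it is proper and $c(p)=\ell(p)$ for all $p$.

For proper $c$, let $F_i$ be the union of the facets of colour $i$, and let $\overline F_i$ be $F_i$ capped off with discs. The union $F_{ij}=F_i\cup F_j$ is a closed surface. For $i<j$, let $\theta^+_{ij}$ count the singular circles whose colours have cyclic order $(i\,k\,j)$, where $k$ is the third colour. Set
$$w(F,c)=(-1)^{\sum_i i\chi(\overline F_i)/2+\sum_{i<j}\theta^+_{ij}}\ \prod_f q_f(x_{c(f)})\ \prod_{i<j}(x_i-x_j)^{-\chi(F_{ij})/2}.$$
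The *ordinary* evaluation, which ignores $L$, and the *anchored* evaluation are
$$\langle F\rangle_0=\sum_{c\text{ proper}}w(F,c),\qquad \langle F\rangle=\sum_{c\text{ admissible}}w(F,c)\prod_{i<j}(x_i-x_j)^{(a_i+a_j)/2}.\tag{1}$$

**Theorem 1** (Akhmechet–Khovanov [AK, Theorem 4.12]). *For every anchored foam $F$, the evaluation $\langle F\rangle$ lies in $\mathbb Z[x_1,x_2,x_3]$.*

### Previous work

The proof in [AK] adapts the pole-cancellation argument of Robert–Wagner [RW] and Khovanov–Robert [KR]. It determines how each term changes under permutations of the colours, and how its sign and Euler characteristics change under a Kempe move. It then factors the sum over each Kempe class, cancels the poles that come from spheres, and intersects three localizations of $R$. Kempe moves are also the method in [KK] and in the recent lectures [KS]. Akhmechet [A2] extended the theorem to $\mathfrak{gl}_N$. I know of no earlier proof for anchored foams by a different method.

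### What is new

The new ingredient is Lemma 2: an anchored evaluation is either zero or the ordinary evaluation of the same foam with explicit extra dots. This removes the need for all the steps just listed, and it gives the closed formula (5). The complete proof of Theorem 1 is Section 2, which quotes no result about foams.

Sections 3–5 are applications. They recover the other four theorems of [AK] (2.11, 2.19, 4.20 and 4.22) from the planar theories. They also show that the annular $SL(3)$ complex is an associated graded of the Mackaay–Vaz complex.

Several ideas are borrowed. The triangularity in Lemma 2 is modelled on the duality between Schubert classes and opposite Schubert classes. For $SL(2)$, the polynomials involved are the alternating bases of [A1]. Identity (2) is used in [AK, Proposition 4.23] to define a grading. Lemma 3 is an explicit form of the trace and residue descriptions of ordinary foams in [K, MV, KRz].

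## 2. The proof

Orient $L$, and let $\varepsilon(p)=\pm1$ be the intersection sign at the anchor $p$. Define the *height* of $F$ by
$$\operatorname{ht}(F)=\sum_p\varepsilon(p)\,(\ell(p)-2).$$
Consider the Newton interpolation polynomials
$$N_i^+(y)=\prod_{j>i}(y-x_j),\qquad N_i^-(y)=\prod_{j<i}(x_j-y).$$
Let $F^\bullet$ be obtained from $F$ by forgetting each anchor $p$ and multiplying the decoration of its facet by $N_p:=N^{\varepsilon(p)}_{\ell(p)}$.

**Lemma 2** (anchors are dots). *If $\operatorname{ht}(F)\ne0$, then $\langle F\rangle=0$. If $\operatorname{ht}(F)\le0$, then $\langle F\rangle=\langle F^\bullet\rangle_0$.*

*Proof.* Let $c$ be proper, and let $n_i$ be the sum of $\varepsilon(p)$ over the anchors of colour $i$. Reversing the orientation of $F_j$ makes $F_i\cup F_j$ a closed oriented surface in $\mathbb R^3$. Its intersection number $n_i-n_j$ with $L$ is therefore zero, so
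$$n_1=n_2=n_3.\tag{2}$$
Hence $\sum_p\varepsilon(p)(c(p)-2)=n_3-n_1=0$, that is,
$$\sum_p\varepsilon(p)\,(\ell(p)-c(p))=\operatorname{ht}(F).\tag{3}$$
An admissible colouring can thus exist only if $\operatorname{ht}(F)=0$. This proves the first claim.

Now let $\operatorname{ht}(F)\le 0$. We have $w(F^\bullet,c)=w(F,c)\prod_pN_p(x_{c(p)})$. The factor $N_p(x_{c(p)})$ is nonzero exactly when $\varepsilon(p)(\ell(p)-c(p))\ge0$. By (3), these integers can all be nonnegative only if they are all zero. So only admissible colourings contribute to $\langle F^\bullet\rangle_0$.

Let $a_i^\pm$ count the anchors with label $i$ and sign $\pm$. For admissible $c$,
$$\prod_pN_p(x_{c(p)})=\prod_{i<j}(x_i-x_j)^{a_i^++a_j^-}.$$
In this case (2) says that $a_i^++a_j^-=a_i^-+a_j^+$. So the exponent equals $(a_i+a_j)/2$, as in (1). ∎

For $q\in R[y]$, let $\tau(q)$ be minus the coefficient of $y^2$ in the remainder of $q$ modulo $\varphi$. Since $\varphi$ is monic, $\tau(q)\in R$. Take one variable $y_f$ for each facet, and let $\operatorname{Tr}\colon R[(y_f)_f]\to R$ apply $\tau$ in every variable. For a singular circle $Z$ whose sheets, in cyclic order, belong to the facets $f,f',f''$, put
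$$V_Z=(y_f-y_{f'})(y_{f'}-y_{f''})(y_{f''}-y_f).$$

**Lemma 3.** *We have $\langle F\rangle_0=\operatorname{Tr}(P_F)$, where*
$$P_F=\prod_fq_f(y_f)\,(-\varphi'(y_f))^{g_f}\ \prod_ZV_Z.$$

*Proof.* Write $P(c)$ for the value of a polynomial $P$ at $y_f=x_{c(f)}$. Let $c$ be proper, and let $\theta$ be the number of singular circles. Then $\chi(F_{ij})=\chi(\overline F_i)+\chi(\overline F_j)-2\theta$, so
$$\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij})/2}=\Delta^\theta\prod_iD_i^{-\chi(\overline F_i)/2},$$
where $D_i$ is the product of the two factors of $\Delta$ that contain $x_i$. The sign in $w(F,c)$ is absorbed as follows.

- We have $(-1)^iD_i=-\varphi'(x_i)$.
- A circle $Z$ coloured $(1\,2\,3)$ contributes $1$ to $\sum\theta^+_{ij}$ and has $V_Z(c)=-\Delta$. A circle coloured $(1\,3\,2)$ contributes $2$ and has $V_Z(c)=\Delta$.

Since $-\chi(\overline F_i)/2=\sum_{c(f)=i}(g_f-1)$, we obtain
$$w(F,c)=\prod_fq_f(x_{c(f)})\prod_i(-\varphi'(x_i))^{-\chi(\overline F_i)/2}\prod_ZV_Z(c)=\frac{P_F(c)}{\prod_f(-\varphi'(x_{c(f)}))}.\tag{4}$$
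The last expression vanishes when $c$ is not proper, because some $V_Z(c)$ is zero. So $\langle F\rangle_0$ is its sum over *all* colourings, and the colours of the facets now vary independently.

By Lagrange interpolation, the remainder of $q$ modulo $\varphi$ is $\sum_i\frac{q(x_i)}{\varphi'(x_i)}\frac{\varphi(y)}{y-x_i}$. Hence
$$\sum_{i=1}^3\frac{q(x_i)}{-\varphi'(x_i)}=\tau(q).$$
Apply this once for each facet. ∎

**Proof of Theorem 1.** If $\operatorname{ht}(F)\neq0$, then $\langle F\rangle=0$. Otherwise the two lemmas give
$$\boxed{\ \langle F\rangle=\operatorname{Tr}\Big(\prod_fq_f(y_f)\,(-\varphi'(y_f))^{g_f}\ \prod_ZV_Z\ \prod_pN_p(y_{f(p)})\Big),\ }\tag{5}$$
where $f(p)$ is the facet containing $p$. The right side lies in $R$. ∎

**Example.** Take a sphere with $d$ dots and two anchors labelled $i$. The anchors have opposite signs, and $N_i^+N_i^-=(-1)^{i-1}\varphi(y)/(y-x_i)$. So (5) gives $(-1)^ix_i^d$, in agreement with [AK, Example 4.9].

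**Remarks.** The proof works unchanged when $L$ is any properly embedded oriented 1-manifold without boundary, a generalization noted in [AK, §3.4]. Lemma 3 does not use the embedding of $F$. It also shows that the ordinary evaluation of a dotted foam is a symmetric polynomial, because the coefficients of $\varphi$ are symmetric.

## 3. State spaces and link homology

Mackaay and Vaz [MV, §2.1], following Khovanov [K], define an evaluation of closed foams. It is determined by four rules, which we write with their cubic equal to $\varphi$.

- A foam with a facet decorated by $\varphi(y)$ is zero.
- Spheres with $0,1,2$ dots evaluate to $0,0,-1$.
- Consider a theta foam with $d_1,d_2,d_3\le2$ dots in cyclic order. It evaluates to $1$ for cyclic permutations of $(1,2,0)$, to $-1$ for those of $(2,1,0)$, and to $0$ otherwise.
- A tube equals two discs, with dot variables $y$ and $z$, decorated by $K(y,z)=-\frac{\varphi(y)-\varphi(z)}{y-z}$.

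**Corollary 4** ([AK, Theorem 4.22]). *The Mackaay–Vaz evaluation equals $\langle\ \rangle_0$.*

*Proof.* The first two rules follow from Lemma 3. By (4), the theta foam evaluates to $-\det(x_i^{d_j})/\Delta$, which gives the third. For the fourth, $K(x_i,x_j)=-\delta_{ij}\varphi'(x_i)$. Cutting a tube of colour $i$ raises $\chi(\overline F_i)$ by $2$, which divides (4) by $-\varphi'(x_i)$. The two factors cancel. ∎

A *web* is a trivalent plane graph whose vertices are all sources or sinks, possibly together with oriented circles. Let $\Gamma$ be a web in the punctured plane $\mathbb R^2\setminus\{0\}$. A *cup* is an anchored foam in the lower half-space with boundary $\Gamma$, and a *cap* is one in the upper half-space. The *state space* $\langle\Gamma\rangle$ is the free $R$-module on the cups, modulo the combinations that evaluate to zero against every cap. Ignoring $L$ and using $\langle\ \rangle_0$ gives the planar state space $\langle\Gamma\rangle_0$.

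Give each $x_i$ degree $2$, and give a foam $U$ the degree $2(\#\text{dots}+\#\text{anchors}-\chi(U))+\chi(\partial U)$. Every term of $\langle F\rangle$ has the degree of $F$, so $\langle\Gamma\rangle$ is graded. By (2), it is also graded by $\sum_p\varepsilon(p)e_{\ell(p)}\in\mathbb Z^3/\mathbb Z(1,1,1)$, and hence by height.

**Lemma 5.** *Let $S_k\colon\Gamma\to\Gamma'$ be foams disjoint from $L$, and let $r_k\in R$. If $\sum r_kS_k$ induces zero on planar state spaces, then it induces zero on anchored state spaces.*

*Proof.* Fix a cup $U$ and a cap $W$. The height of $WS_kU$ does not depend on $k$. If it is nonzero, every $\langle WS_kU\rangle$ vanishes. If it is zero, then $\sum r_k\langle WS_kU\rangle=\sum r_k\langle W^\bullet S_kU^\bullet\rangle_0=0$. ∎

So no planar skein relation has to be checked again. We use two planar facts from [MV, §2], which go back to [K]. Braces denote degree shifts.

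**(P1)** A circle bounding an empty disc is isomorphic to $\emptyset\{-2\}\oplus\emptyset\oplus\emptyset\{2\}$. A digon face is isomorphic to $\text{edge}\{-1\}\oplus\text{edge}\{1\}$. A square face is isomorphic to the direct sum of its two smoothings.

**(P2)** A Reidemeister move induces a homotopy equivalence between the complexes obtained from the cubes of resolutions.

In both cases, all maps and homotopies are combinations of foams that are products outside a disc around the modification. By Lemma 5, both facts hold for anchored state spaces whenever this disc misses the puncture.

**Theorem 6** ([AK, Theorem 4.20 and §4.5]). *The graded module $\langle\Gamma\rangle$ is free, and its rank is the number of Tait colourings (proper edge 3-colourings) of $\Gamma$. If $\Gamma$ lies in a disc missing the puncture, its graded rank is the Kuperberg bracket. The complex of state spaces of an annular link diagram is an invariant of the annular link up to homotopy.*

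*Proof.* The last claim is (P2).

Suppose a circle $C\subset\Gamma$ bounds an empty disc containing the puncture. Let $U_i$ and $W_i$ be the birth and death of $C$ through a disc with one anchor labelled $i$. Both have degree $0$. A sphere with two different labels evaluates to zero, so the Example gives $W_iU_j=(-1)^i\delta_{ij}\,\mathrm{id}$.

In a closed foam, replace the tube $C\times[0,1]$ by $U_iW_i$. This retains exactly the admissible colourings in which the tube has colour $i$. It raises $a_i$, $\chi(\overline F_i)$ and both $\chi(F_{ij})$ by $2$, so it multiplies their terms in (1) by $(-1)^i$. Thus $\mathrm{id}=\sum_i(-1)^iU_iW_i$, and
$$\langle\Gamma\rangle\cong\langle\Gamma\setminus C\rangle^{\oplus3}.\tag{6}$$

Now induct on the number of vertices plus circles, starting from $\langle\emptyset\rangle=R$. Choose a component of $\Gamma$ with no other component in its bounded faces. If it is a circle, apply (P1) or (6).

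Otherwise it is a connected cubic bipartite graph. Such a graph has no bridge, so its faces are polygons with an even number of sides. Euler's formula gives $\sum_{\text{faces}}(6-\#\text{sides})=12$. Each term is at most $4$, so at least three faces are digons or squares. One of them is bounded and misses the puncture, and (P1) applies to it.

The number of Tait colourings obeys the same recursions as the rank. If $\Gamma$ lies in a disc missing the puncture, only (P1) is used, and its graded recursions define the Kuperberg bracket. ∎

## 4. The annular theory as an associated graded

The induction above produces a basis $u_1,\dots,u_r$ of $\langle\Gamma\rangle$ and combinations of caps $v_1,\dots,v_r$ with $\langle v_au_b\rangle=\delta_{ab}$. They are homogeneous for height, and $\operatorname{ht}(v_a)=-\operatorname{ht}(u_a)$. We fix these representatives.

**Proposition 7.** *The elements $u_b^\bullet$ form a basis of $\langle\Gamma\rangle_0$. Give $u_b^\bullet$ the height of $u_b$. If a foam $S\colon\Gamma\to\Gamma'$ misses $L$, then its planar map does not raise height, and the height-preserving part of that map is its anchored map.*

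*Proof.* Use primes for the data of $\Gamma'$, and put $B(S)_{ab}=\langle (v'_a)^\bullet Su_b^\bullet\rangle_0$. By Lemma 2, this entry is $0$ if $\operatorname{ht}(u_b)<\operatorname{ht}(u_a')$, and is $\langle v_a'Su_b\rangle$ if the heights agree. So $B(S)$ is block triangular, and its diagonal blocks form the matrix of the anchored map.

In particular, $B(\mathrm{id}_\Gamma)$ is unitriangular. It factors as $R^r\to\langle\Gamma\rangle_0\to R^r$, and $\langle\Gamma\rangle_0$ is free of rank $r$ by the same induction without a puncture. Taking determinants shows that the $u_b^\bullet$ form a basis.

In these bases the planar map has matrix $B(\mathrm{id}_{\Gamma'})^{-1}B(S)$. This is block triangular with the same diagonal blocks as $B(S)$. ∎

The annular complex is therefore the associated graded of a finite filtration on the Mackaay–Vaz complex over $R$. This gives a spectral sequence from equivariant annular $SL(3)$ homology to Mackaay–Vaz homology over $R$. Compare [QR] for the non-equivariant theory.

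### The $SL(2)$ theorems

Here a foam is a closed surface $S$, and labels and colours lie in $\{1,2\}$. In the convention of [AK, §2], a colouring of the components is admissible if $c(p)\neq\ell(p)$ for all $p$. Its weight is a product over the components. A component of colour $i$ and genus $g$, with $d$ dots and $2k$ anchors, contributes
$$\alpha_i^d(\alpha_i-\alpha_{3-i})^{g-1+k}.$$
Without anchors, this is the TQFT of $A=\mathbb Z[\alpha_1,\alpha_2][y]/((y-\alpha_1)(y-\alpha_2))$, with trace $1\mapsto0$, $y\mapsto1$.

Number the anchors $p_1,p_2,\dots$ upwards. Call $p_t$ *heavy* if $t+\ell(p_t)$ is even, and *light* otherwise. Put $\operatorname{ht}=\#\text{light}-\#\text{heavy}$, which is minus the annular degree of [AK]. Form $S^\bullet$ by replacing each heavy anchor by $y-\alpha_{\ell(p)}$ and each light one by $1$. This makes sense for caps too, since the number of anchors on a cup has the parity of its number of essential boundary circles.

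*Lemma 2 holds in this setting.* Orient $S$ as the boundary of a checkerboard shading of its complement. The intersection signs then alternate along $L$, so each component has equally many odd and even anchors. Given a colouring $c$, consider the labelling $\ell_c=3-c$. Exactly half the anchors of each component are heavy for $\ell_c$. So an admissible colouring forces $\operatorname{ht}(S)=0$.

The product of the new decorations is nonzero at $c$ exactly when every anchor that is heavy for $\ell$ is heavy for $\ell_c$. If $\operatorname{ht}(S)\le0$, at least half the anchors are heavy for $\ell$, so this forces $\ell=\ell_c$. Each component then receives the required factor $(\alpha_i-\alpha_{3-i})^k$. This proves the lemma, and Lemma 5 follows as before.

Inessential circles can now be removed using the basis $1,y$ of $A$. Essential circles are removed as in (6), with two labels and no signs. Indeed, a sphere with labels $i,j$ evaluates to $\delta_{ij}$, and cutting a tube around $L$ leaves $k-\chi/2$ unchanged.

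So the state space of $n$ inessential and $m$ essential circles has a basis of unions of discs. Each inessential circle bounds a disc with at most one dot, and each essential circle bounds a disc with one anchor. With quantum degree $-\chi+2\#\text{dots}+\#\text{anchors}$, the bigraded rank is $(q+q^{-1})^n(a+a^{-1})^m$. This is [AK, Theorem 2.11].

Under $u\mapsto u^\bullet$, the essential circles, read from the outside in, receive the bases $\{1,y-\alpha_1\}$ and $\{1,y-\alpha_2\}$ alternately. In each, the two vectors come from discs of bidegrees $(0,-1)$ and $(0,1)$. Akhmechet's functor $\mathcal G_\alpha$ [A1] is defined as the part of the TQFT of $A$ that preserves annular degree in exactly these bases. The proof of Proposition 7 therefore identifies the anchored functor with $\mathcal G_\alpha$, bigraded as in [AK]. This is [AK, Theorem 2.19], obtained without computing any saddle map.

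## 5. Scope of the method

Lemma 2 extends to the anchored $\mathfrak{gl}_N$ foams of [A2], whose labels and colours are subsets of $\{1,\dots,N\}$. There the anchors contribute $\prod_{i<j}(x_i-x_j)^{m_{ij}/2}$ if colours and labels agree, and $0$ otherwise. Here $m_{ij}$ counts the anchors whose label contains exactly one of $i,j$.

Write $\sigma(I)$ for the sum of the elements of $I$, and put $\operatorname{ht}(F)=\sum_p\varepsilon(p)\sigma(\ell(p))$. Define $N_i^\pm$ as before, using $x_1,\dots,x_N$. Replace an anchor of sign $\pm$ and label $I=\{i_1<\dots<i_k\}$ by the symmetric polynomial
$$N_I^\pm=\det\big(N^\pm_{i_s}(y_t)\big)_{s,t}\Big/\prod_{s<t}(y_s-y_t).$$
Expanding the determinant shows that $N_I^\pm$ vanishes at a colour $J\ne I$ unless $\pm(\sigma(I)-\sigma(J))>0$. At $J=I$ the matrix is triangular. The value is then the product of $x_i-x_j$ over the pairs $i<j$ with $i\in I$, $j\notin I$ for the sign $+$, and with $i\notin I$, $j\in I$ for the sign $-$.

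The facets whose colour contains $i$ form a closed oriented surface, so $\sum_{p:\,i\in c(p)}\varepsilon(p)=0$. This replaces (2). It gives $\sum_p\varepsilon(p)(\sigma(\ell(p))-\sigma(c(p)))=\operatorname{ht}(F)$, and for admissible $c$ it makes the exponent of $x_i-x_j$ equal to $m_{ij}/2$. So Lemma 2 holds, and anchored $\mathfrak{gl}_N$ integrality follows from the Robert–Wagner theorem that ordinary $\mathfrak{gl}_N$ evaluations are polynomials [RW].

The method needs orientations. It does not give a new proof of the separate characteristic 2 results on unoriented foams in [AK, §3].

## References

- **[AK]** R. Akhmechet and M. Khovanov, *Anchored foams and annular homology*, Algebr. Geom. Topol. 23 (2023), 3129–3204; arXiv:2105.00921.
- **[A1]** R. Akhmechet, *Equivariant annular Khovanov homology*, arXiv:2008.00577.
- **[A2]** R. Akhmechet, *Anchored $\mathfrak{gl}_N$ foams and annular Khovanov–Rozansky homology*, arXiv:2305.08944.
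- **[K]** M. Khovanov, *sl(3) link homology*, Algebr. Geom. Topol. 4 (2004), 1045–1081.
- **[KK]** M. Khovanov and N. Kitchloo, *A deformation of Robert–Wagner foam evaluation and link homology*, arXiv:2004.14197.
- **[KR]** M. Khovanov and L.-H. Robert, *Foam evaluation and Kronheimer–Mrowka theories*, Adv. Math. 376 (2021).
- **[KRz]** M. Khovanov and L. Rozansky, *Topological Landau–Ginzburg models on the world-sheet foam*, Adv. Theor. Math. Phys. 11 (2007).
- **[KS]** M. Khovanov and D. Solovyev, *Lectures on SL(3) foams and link homology*, arXiv:2507.17119.
- **[MV]** M. Mackaay and P. Vaz, *The universal $sl_3$-link homology*, Algebr. Geom. Topol. 7 (2007), 1135–1169; arXiv:math/0603307.
- **[QR]** H. Queffelec and D. E. V. Rose, *Sutured annular Khovanov–Rozansky homology*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.08188.
- **[RW]** L.-H. Robert and E. Wagner, *A closed formula for the evaluation of foams*, Quantum Topol. 11 (2020), 411–487.
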